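# Posterior contraction in $L^r$-metrics, $1\le r\le\infty$, from Bernstein's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the general theorems of Giné and Nickl on posterior contraction for densities in $L^r$-loss, $1\le r\le\infty$. The type-one error of the underlying test is bounded by a second moment calculation, and the type-two error by Bernstein's inequality for a single real-valued average. No empirical process theory is needed, and one argument covers all exponents and all kernels. The rates are unchanged, and three of the original hypotheses turn out to be unnecessary.

## 1. Introduction

The frequentist theory of posterior contraction rates goes back to Ghosal, Ghosh and van der Vaart [9] and Shen and Wasserman [16], who worked mainly in the Hellinger metric. Giné and Nickl [10] extended it to the $L^r$-norms. Their main result, Theorem 2 in [10], and its refinement for bounded densities, Theorem 3 in [10], give rates $\delta_n$ for which

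$$
\Pi_n\{p:\|p-p_0\|_r\ge M\delta_n\mid X_1,\dots,X_n\}\to0\quad\text{in }P_0^n\text{-probability}.\tag{1}
$$

The prior has to charge Kullback–Leibler neighborhoods of $p_0$ of size $\varepsilon_n$, and to concentrate on sets $\mathcal P_n$ of densities that are well approximated by a kernel operator $K$. The difficulty is to test

$$
p=p_0\qquad\text{against}\qquad p\in\mathcal P_n,\quad\|p-p_0\|_r\ge M\delta_n,\tag{2}
$$

with type-two error at most $e^{-Ln\varepsilon_n^2}$.

In [10] this is done by showing that a kernel estimator $\hat p_n$ concentrates in $L^r$ under every alternative. That requires Talagrand's inequality [17, 4] and bounds for $E\|\hat p_n-E\hat p_n\|_r$, which are proved in a supplement and, for $r=\infty$, rest on entropy estimates. It also requires envelope and variance bounds for three types of kernels, and a division of the alternatives according to the size of $\|p\|_r$.

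Later work has replaced Talagrand's inequality for particular exponents. Scricciolo [15] uses McDiarmid's inequality for $r=1$. (The arXiv version of [15] also addresses $r=\infty$, but through a bound of $|\hat p_n-E\hat p_n|(x)$ by $\|\hat p_n-E\hat p_n\|_1$ that does not hold in general.) In a deconvolution model, Sarkar, Pati, Mallick and Carroll [14] use the Dvoretzky–Kiefer–Wolfowitz inequality for $r=\infty$, and keep Talagrand's for $2\le r<\infty$. Castillo [5], Naulet [12] and Dolera, Favaro and Giordano [8] obtain sharp rates in strong norms by other methods, for specific classes of priors. We know of no earlier elementary proof of the general theorems.

The present proof rests on two observations. First, *the estimator need not concentrate in norm under the alternative*. For a fixed $p$ in (2), accepting the null hypothesis forces a large deviation of one average $n^{-1}\sum_i g(X_i)$. The function $g$ depends on $p$, but the test does not, so no supremum or union bound over $g$ is required. Second, *for $r>2$ one can test in $L^2$*. If $Kp$ approximates $p$ then so does $K^2p$, and the extra factor $K$ maps $L^2$ into $L^r$ at a cost that the rates of [10] allow. What remains to be shown under the null hypothesis is then a Hilbert space calculation.

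The ingredients have precedents. Testing with a kernel estimator, and bounding envelopes and variances by duality and Young's inequality, are ideas of [10]. Enclosing a convex set in a half-space is classical in large deviation theory; see Csiszár [7] for bounds on convex sets of empirical measures. Related tests for $L^r$-losses are due to Birgé [2] and Baraud [1], the latter using norming functionals. Salomond [13] uses the scalar Bernstein inequality for posterior contraction at a point. The expansion of the integrated square error in Lemma 1 is standard (see Hall [11]), and the passage from tests to posteriors is that of [9].

We do not improve the rates in [10], and we do not revisit its separate result on conjugate Gaussian regression.

## 2. Main results

Let $T=[0,1]$ or $T=\mathbb R$, let $\mathcal P$ be a set of probability densities on $T$, and let $\Pi_n$ be priors on $\mathcal P$. We write $P$ for the law with density $p$, and $Pg=\int gp$. The observations $X_1,\dots,X_n$ are i.i.d. with density $p_0$, and the posterior is

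$$
\Pi_n(B\mid X_1,\dots,X_n)=\frac{\int_BR_n\,d\Pi_n}{\int_{\mathcal P}R_n\,d\Pi_n},\qquad R_n(p)=\prod_{i=1}^n\frac{p}{p_0}(X_i).
$$

The usual measurability conventions apply. In particular $(p,x)\mapsto p(x)$ is jointly measurable, as is tacit in [10], where Fubini's theorem enters through [9]. We put $\|f\|_{\mu_w}=\int|f(x)|(1+|x|)^w\,dx$. The norm $\|\cdot\|_\infty$ may be read as the supremum or as the essential supremum.

### 2.1. Approximating kernels

We consider operators $K_jf=\int_TK_j(\cdot,y)f(y)\,dy$, $j\ge0$, with measurable kernels.

**Condition 1.** There is a bounded even function $\Phi\ge0$ on $\mathbb R$, with $\|\Phi\|_{\mu_2}<\infty$, such that for all $j$ and all $x,y\in T$,

$$
|K_j(x,y)|\le2^j\Phi(2^j(x-y)).
$$

This covers the three kinds of admissible approximating sequences in [10]. For a convolution kernel $K$, take $\Phi(u)=|K(u)|+|K(-u)|$. For a multiresolution projection, such a majorant is part of the definition in [10]. For the wavelets of Cohen, Daubechies and Vial [6], $K_j(x,y)=\sum_k\phi_{jk}(x)\phi_{jk}(y)$, where for some constant $b$ each $\phi_{jk}$ is bounded by $b2^{j/2}$ and vanishes unless $|2^jx-k|\le b$. Hence a multiple of $1_{[-2b,2b]}$ serves as $\Phi$.

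### 2.2. General contraction theorems

The following assumptions are common to both theorems. The rate $\delta_n$ is specified in each theorem.

**Condition 2.** The positive numbers $\varepsilon_n\to0$ satisfy $n\varepsilon_n^2\to\infty$, and $1\le2^{J_n}\le cn\varepsilon_n^2$ for a constant $c$. There are constants $C,D>0$ and sets

$$
\mathcal P_n\subset\{p\in\mathcal P:\|K_{J_n}p-p\|_r\le D\delta_n\}
$$

such that, for all large $n$,

(i) $\Pi_n(\mathcal P\setminus\mathcal P_n)\le e^{-(C+4)n\varepsilon_n^2}$;

(ii) $\Pi_n\{p:-P_0\log\frac p{p_0}\le\varepsilon_n^2,\ P_0(\log\frac p{p_0})^2\le\varepsilon_n^2\}\ge e^{-Cn\varepsilon_n^2}$.

Moreover $\|K_{J_n}p_0-p_0\|_r=O(\delta_n)$. If $T=\mathbb R$ and $r<2$, then $\|p_0\|_{\mu_w}<\infty$ for some $w>(2-r)/r$.

**Theorem 1.** *Let $1\le r\le\infty$, $p_0\in L^r(T)$, $\gamma_n\ge1$, and suppose that*

$$
\delta_n=\varepsilon_n(n\varepsilon_n^2)^{1/2-1/(2r)}\gamma_n\to0.
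$$

*Under Conditions 1 and 2, (1) holds for some $M<\infty$.*

**Theorem 2.** *Let $1<r<\infty$, $\bar r=\max(r,2)$, $p_0\in L^\infty(T)$, $\gamma_n\ge1$, and*

$$
\delta_n=\varepsilon_n(n\varepsilon_n^2)^{1/2-1/\bar r}\gamma_n.
$$

*Suppose that either*

(a) *$r<2$ and $\varepsilon_n=O(\gamma_n(n\varepsilon_n^2)^{1/r-1})$, or*

(b) *$r\ge2$ and $\varepsilon_n^2=O(\gamma_n/\sqrt n)$.*

*Under Conditions 1 and 2, (1) holds for some $M<\infty$.*

**Remark 1.** These statements contain Theorems 2 and 3 of [10], respectively. Three hypotheses made there have been dropped:

- bounded $p$-variation and one-sided continuity of the kernel;
- the uniform bound on $\|p\|_{\mu_w}$ over $\mathcal P_n$;
- hypothesis (3) of Theorem 3 in [10], that the posterior concentrates on a fixed ball of $L^\infty$.

## 3. Proofs

The two theorems are proved together. Write

$$
N=n\varepsilon_n^2,\qquad m=2^{J_n},\qquad K=K_{J_n},\qquad K^*f=\int_TK(x,\cdot)f(x)\,dx.
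$$

Throughout, $n$ is large, so that in particular $N\ge1$. Constants implied by $\lesssim$ do not depend on $n$, $M$ or the alternative $p$. Let $s$ be conjugate to $r$, and let $t=\min(r,2)$, whose conjugate is $\bar s=\max(s,2)$. The test accepts $p_0$ on the event

$$
A_n=\{\|\hat p_n-Kp_0\|_t\le M_0\varepsilon_n\},\qquad\hat p_n=\frac1n\sum_{i=1}^nK(\cdot,X_i),
$$

where the constant $M_0$ is fixed in Lemma 1.

### 3.1. Norm inequalities

Since $m\le cN$, we have $\|m\Phi(m\,\cdot)\|_b\lesssim N^{1-1/b}$ for $1\le b\le\infty$. Condition 1 and Young's convolution inequality therefore give

$$
\|Kf\|_b+\|K^*f\|_b\lesssim N^{1/a-1/b}\|f\|_a,\qquad1\le a\le b\le\infty.\tag{3}
$$

The same bound holds for the kernel $|K(x,y)|$, which justifies the changes in the order of integration below.

Put $q=2s$ for Theorem 1 and $q=\bar s$ for Theorem 2. In both cases $q\ge\bar s$ and

$$
\varepsilon_nN^{1/s-1/q}\le\delta_n,\qquad\varepsilon_n^2N^{1/s}\lesssim\delta_n,\qquad P_0g^2\lesssim\|g\|_q^2\quad\text{for all }g\in L^q.\tag{4}
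$$

The first bound holds because $\delta_n=\gamma_n\varepsilon_nN^{1/s-1/q}$. The second follows from $\varepsilon_n^2N^{1/s}\le\delta_n^2$ and $\delta_n\to0$ in Theorem 1, and is a restatement of (a) or (b) in Theorem 2. The third is Hölder's inequality: in Theorem 1 the exponent conjugate to $q/2$ is $r$, and in Theorem 2 the density $p_0$ lies in every $L^a$, $1\le a\le\infty$. From here on the two theorems need not be distinguished.

### 3.2. The type-one error

**Lemma 1.** *There is $M_0<\infty$ such that $P_0^n(A_n)\to1$.*

*Proof.* If $T=\mathbb R$ and $r<2$, take $w$ as in Condition 2, decreasing it if necessary so that $w\le2$. Otherwise take $w=0$. Set $\rho(x)=(1+|x|)^{w/2}$, so that $P_0\rho^2<\infty$, and let $H$ be the Hilbert space with norm $\|f\|_H=\|\rho f\|_2$. Then $\|f\|_t\lesssim\|f\|_H$. This is trivial for $r\ge2$, and for $r<2$ it is Hölder's inequality, because $1/\rho\in L^{2r/(2-r)}(T)$. It thus suffices to bound $\|\hat p_n-Kp_0\|_H$.

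Let $G_n(y,z)=N^{-1}\langle K(\cdot,y),K(\cdot,z)\rangle_H$ and $\Psi=\rho\Phi\in L^2(\mathbb R)$. As $m\ge1$, we have $\rho(x)\le\rho(y)\rho(m(x-y))$, and Condition 1 yields

$$
|G_n(y,z)|\le\rho(y)\rho(z)\,\frac mN\,(\Psi*\Psi)(m(y-z)).
$$

A convolution of two $L^2$-functions is bounded and vanishes at infinity. Hence

$$
|G_n(y,z)|\lesssim\rho(y)\rho(z),\qquad G_n(y,z)\to0\quad\text{if }y\ne z.\tag{5}
$$

For the limit, note that $m/N$ is small when $m\le\sqrt N$, and $(\Psi*\Psi)(m(y-z))$ is small when $m>\sqrt N$.

The variables $Y_i=N^{-1/2}(K(\cdot,X_i)-Kp_0)$ are i.i.d. and centered in $H$. By (5) with $y=z$, they satisfy $\|Y_i\|_H\lesssim\rho(X_i)+P_0\rho\lesssim\rho(X_i)$. Now expand

$$
\varepsilon_n^{-2}\|\hat p_n-Kp_0\|_H^2=\frac1n\sum_i\|Y_i\|_H^2+\frac2n\sum_{i<k}\langle Y_i,Y_k\rangle_H.
$$

By the law of large numbers for $\rho^2(X_i)$, the first term is below a fixed constant with probability tending to one. The summands of the second term are centered and uncorrelated, so its second moment is at most

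$$
2E\langle Y_1,Y_2\rangle_H^2\le2EG_n(X_1,X_2)^2.
$$

This inequality holds because $\langle Y_1,Y_2\rangle_H$ is $G_n(X_1,X_2)$ centered in each variable in turn. Since $X_1\ne X_2$ almost surely, the right side tends to zero by (5) and dominated convergence. ∎

### 3.3. The type-two error

We use the classical Bernstein inequality (e.g., Chapter 2 of [3]): if $g$ is bounded, $\bar g_n=n^{-1}\sum_ig(X_i)$ and $u>0$, then

$$
P^n\{\bar g_n\le Pg-u\}\le\exp\Big(-\frac{nu^2}{2Pg^2+2u\|g\|_\infty}\Big).\tag{6}
$$

**Lemma 2.** *There is $M<\infty$ such that, for all large $n$, every $p\in\mathcal P_n$ with $\|p-p_0\|_r\ge M\delta_n$ satisfies $P^n(A_n)\le e^{-(C+4)N}$.*

*Proof.* Let $M\ge1$, fix such a $p$, and put $f=p-p_0$ and $\Delta=\|f\|_r\ge M\delta_n$. Condition 2 gives $\|f-Kf\|_r\lesssim\delta_n$. In particular $\Delta$ is finite, since $Kf\in L^r$ by (3). Again by (3),

$$
\|f-K^2f\|_r\le\|f-Kf\|_r+\|K(f-Kf)\|_r\lesssim\delta_n,
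$$

where $K^2f=K(Kf)$. Thus $\|K^2f\|_r>\Delta/2$ if $M$ is large.

If $r<\infty$, choose $h$ with $\|h\|_s\le1$ and $\int h\,K^2f\ge\Delta/2$, and put $v=K^*h$. If $r=\infty$, choose a point $x$ and a sign with $\pm K^2f(x)\ge\Delta/2$, and put $v=\pm K(x,\cdot)$. In both cases let $g=K^*v$. Then

$$
Pg-P_0g=\int v\,Kf\ge\Delta/2,\tag{7}
$$

and (3) and Condition 1 give

$$
\|g\|_b\lesssim\|v\|_b\lesssim N^{1/s-1/b},\qquad s\le b\le\infty.\tag{8}
$$

On $A_n$, Hölder's inequality, (8), $q\ge\bar s$ and (4) show that

$$
|\bar g_n-P_0g|=\Big|\int v\,(\hat p_n-Kp_0)\Big|\le M_0\varepsilon_n\|v\|_{\bar s}\lesssim\delta_n\le\Delta/M.
$$

In view of (7), for large $M$ we therefore have

$$
A_n\subset\{\bar g_n\le Pg-\Delta/4\}.
$$

By (4) and (8), $\|g\|_s\lesssim1$, $\|g\|_\infty\lesssim\delta_n/\varepsilon_n^2$ and $P_0g^2\lesssim\delta_n^2/\varepsilon_n^2$. Consequently

$$
Pg^2=P_0g^2+\int fg^2\le P_0g^2+\Delta\|g\|_s\|g\|_\infty\lesssim\Delta\delta_n/\varepsilon_n^2.\tag{9}
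$$

Apply (6) with $u=\Delta/4$. For a constant $\kappa>0$ independent of $n$, $p$ and $M$, it gives

$$
P^n(A_n)\le\exp(-\kappa n\varepsilon_n^2\Delta/\delta_n)\le e^{-\kappa MN}.
$$

It remains to take $M\ge(C+4)/\kappa$. ∎

**Remark 2.** Inequality (9) explains why no bound on $\|p\|_r$ or $\|p\|_\infty$ is needed. Passing from $P_0$ to $P$ raises the second moment of $g$ by at most a multiple of $\Delta\|g\|_\infty$, and a term of that size is already present in (6).

### 3.4. Proof of Theorems 1 and 2

We finish with the argument of [9], included for completeness. Let $B_n$ be the set in Condition 2(ii), and define

$$
Z(x)=\frac1{\Pi_n(B_n)}\int_{B_n}\log\frac{p_0}{p}(x)\,d\Pi_n(p).
$$

Fubini's theorem and Jensen's inequality give $P_0Z\le\varepsilon_n^2$ and $P_0Z^2\le\varepsilon_n^2$. By Chebyshev's inequality, the event $\{\sum_iZ(X_i)\le2N\}$ has $P_0^n$-probability at least $1-1/N$. On this event, Jensen's inequality and Condition 2(ii) yield

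$$
\int_{\mathcal P}R_n\,d\Pi_n\ge\Pi_n(B_n)\,e^{-\sum_iZ(X_i)}\ge e^{-(C+2)N}.
$$

Let $F_n=\{p\in\mathcal P:\|p-p_0\|_r\ge M\delta_n\}$, with $M$ from Lemma 2. Since $P_0^n[1_{A_n}R_n(p)]\le P^n(A_n)$ for every $p$, Fubini's theorem gives

$$
P_0^n\,\Pi_n(F_n\mid X_1,\dots,X_n)\le P_0^n(A_n^c)+\frac1N+e^{(C+2)N}\int_{F_n}P^n(A_n)\,d\Pi_n(p).
$$

The integral is at most $2e^{-(C+4)N}$, by Condition 2(i) on $F_n\setminus\mathcal P_n$ and Lemma 2 on $F_n\cap\mathcal P_n$. By Lemma 1 and $N\to\infty$, the right side tends to zero, which proves (1). ∎
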